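\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\bdX}{\mathrm{BD}(\X)}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the BD dichotomy]{A short proof of the dichotomy for bounded displacement equivalence of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

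\begin{abstract}
Smilansky and Solomon showed that a compact minimal space of Delone sets in $\R^d$ either consists of uniformly spread sets, or meets continuum many bounded displacement equivalence classes. We give a short proof of this theorem in its full generality, based on a category argument and one exchange of integrals. It needs no discrepancy estimates and no construction of patches, and apart from elementary topology and integration it relies only on Hall's marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Delone set} is a set $\Lambda\subset\R^d$ for which there are $r,R>0$ such that distinct points of $\Lambda$ are at least $r$ apart and every point of $\R^d$ is within $R$ of $\Lambda$. Delone sets $\Lambda$ and $\Gamma$ are \emph{bounded displacement (BD) equivalent} if some bijection $\phi:\Lambda\to\Gamma$ has $\sup_{\xx\in\Lambda}\norm{\xx-\phi(\xx)}<\infty$. The sets that are BD-equivalent to a lattice are called \emph{uniformly spread}.

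Closed subsets of $\R^d$ carry the \emph{Chabauty--Fell topology}, given by the metric
\begin{equation}\label{eq:metric}
D(\Lambda,\Gamma)=\inf\left(\left\{\varepsilon>0 \;\middle|\;
\begin{matrix}\Lambda\cap B(\mathbf 0,1/\varepsilon)\subset\Gamma^{(+\varepsilon)}\\
\Gamma\cap B(\mathbf 0,1/\varepsilon)\subset\Lambda^{(+\varepsilon)}\end{matrix}\right\}\cup\{1\}\right).
\end{equation}
Here $B(\mathbf 0,t)$ is the open ball of radius $t$ about the origin, and $A^{(+\varepsilon)}$ is the closed $\varepsilon$-neighborhood of $A$. Translations are homeomorphisms in this topology. By a \emph{minimal space} we mean a non-empty, compact, translation invariant collection $\X$ of Delone sets in which every translation orbit is dense. We write $\bdX$ for the number of BD-equivalence classes that meet $\X$. Our purpose is to give a simple proof of the following result.

\begin{thm}[{Smilansky--Solomon \cite[Theorem 1.1]{SS}}]\label{thm:main}
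Every minimal space $\X$ of Delone sets in $\R^d$ satisfies exactly one of the following.
\begin{enumerate}
\item All members of $\X$ are uniformly spread, and $\bdX=1$.
\item No member of $\X$ is uniformly spread, and $\bdX=\cont$.
\end{enumerate}
\end{thm}

Here is the plan of the proof. Let $E_n\subset\X\times\X$ consist of the pairs that can be matched with displacement at most $n$, so that BD-equivalence on $\X$ is $\bigcup_nE_n$. The marriage theorem, recalled in \S\ref{sec:Hall}, shows that each $E_n$ is closed. In \S\ref{sec:topology} we see that if no $E_n$ has an interior point, then there are continuum many classes, while if some $E_n$ has one, then minimality gives a single displacement bound for all pairs in $\X$. In the latter case each $\Lambda\in\X$ is uniformly close to its own translates, and we show in \S\ref{sec:translates} that such a set is uniformly spread. These steps are put together in \S\ref{sec:proof}.

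The original proof in \cite{SS} starts from a characterization of BD-non-equivalence by discrepancies on unions of cubes, which builds on the work of Laczkovich \cite{La}. It finds pairs of patches with very different numbers of points, distinguishing cases according to whether a density exists. It then nests approximate copies of these patches as prescribed by an infinite word, and bounds the errors caused by their misalignment. Frettl\"oh, Garber and Sadun \cite{FGS} independently gave a shorter argument of the same kind, for sets of finite local complexity. The proof sketched in the recent survey \cite[Theorem 4.15]{Survey} is also of this kind. The argument below does not assume finite local complexity, and it involves no boundary estimates, no asymptotic densities and no choice of patches.

Several of the ingredients are known, and we indicate their sources. The use of the marriage theorem in this subject goes back to Laczkovich \cite{La}, and the inequalities in Lemma \ref{lem:Hall} are those defining the discrepancy distance studied by Sodin and Tsirelson \cite{ST}. Lemma \ref{lem:interior} follows the pattern of the uniform boundedness principle, and Lemma \ref{lem:Mycielski} is a special case of a theorem of Mycielski \cite{My}, see also \cite[Theorem 19.1]{Ke}. The fact that a discrete set uniformly close to its translates is uniformly spread was proved by Dudko and Favorov \cite[Theorem 2]{DF2}, who had earlier treated measures \cite{DF1}. Their proof establishes the existence of a density, averages flows between cubes, and rounds the result to an integer flow. We replace it by a few lines modeled on the Fubini argument for the uniqueness of Haar measure. The contribution of this note is that short proof, together with the reduction of Theorem \ref{thm:main} to it. All of the auxiliary statements are proved below.

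\subsection{A consequence of the proof}
The argument also shows that in the second alternative no single class is topologically large.

\begin{cor}\label{cor:meagre}
In case {\rm(2)} of Theorem \ref{thm:main}, every BD-equivalence class is meagre in $\X$.
\end{cor}

\section{BD-equivalence with a prescribed bound}\label{sec:Hall}

\subsection{Notations}
None of the notions above depends on the norm, and we take $\norm{\cdot}$ to be the supremum norm. For a compact set $K$ we then have $K^{(+c)}=K+[-c,c]^d$, and so $(K^{(+a)})^{(+b)}=K^{(+(a+b))}$. Lebesgue measure is denoted by $\vol$, and we abbreviate
\[
\Lambda(K)=\#(\Lambda\cap K).
\]
We write $\Lambda\sim_c\Gamma$ if there is a bijection $\phi:\Lambda\to\Gamma$ with $\norm{\xx-\phi(\xx)}\le c$ for all $\xx\in\Lambda$. This relation is symmetric and is preserved when both sets are translated by the same vector. Moreover, $\Lambda\sim_a\Gamma\sim_b\Sigma$ implies $\Lambda\sim_{a+b}\Sigma$, and $\Lambda\sim_c\Lambda+\vv$ whenever $\norm{\vv}\le c$.

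\subsection{The marriage theorem}
We use Hall's theorem in the following form \cite{Ra}: \emph{a bipartite graph with all degrees finite has a perfect matching, provided that every finite set $F$ of vertices contained in one of the two sides has at least $\#F$ neighbors.}

\begin{lem}\label{lem:Hall}
Delone sets $\Lambda,\Gamma$ satisfy $\Lambda\sim_c\Gamma$ if and only if
\[
\Lambda(K)\le\Gamma(K^{(+c)})\quad\text{and}\quad\Gamma(K)\le\Lambda(K^{(+c)})\qquad\text{for every compact }K\subset\R^d.
\]
\end{lem}

\begin{proof}
A bijection with displacement at most $c$ sends $\Lambda\cap K$ into $\Gamma\cap K^{(+c)}$, and its inverse sends $\Gamma\cap K$ into $\Lambda\cap K^{(+c)}$. Conversely, join $\xx\in\Lambda$ to $\yy\in\Gamma$ when $\norm{\xx-\yy}\le c$. This bipartite graph has finite degrees, and the two inequalities, for finite $K\subset\Lambda$ and finite $K\subset\Gamma$ respectively, are Hall's condition.
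\end{proof}

\section{The topology of the BD-equivalence relation}\label{sec:topology}

Fix a minimal space $\X$, and for $c>0$ put
\[
E_c=\{(\Lambda,\Gamma)\in\X\times\X\mid\Lambda\sim_c\Gamma\}.
\]

\begin{lem}\label{lem:closed}
Each $E_c$ is closed in $\X\times\X$.
\end{lem}

\begin{proof}
All members of $\X$ are limits of translates of one Delone set, so there is a single $r>0$ such that distinct points of any member are at least $r$ apart. If $\Sigma,\Sigma'\in\X$ satisfy $D(\Sigma,\Sigma')<\varepsilon<\min\{1,r/2\}$, then by \eqref{eq:metric} each point of $\Sigma\cap B(\mathbf 0,1/\varepsilon)$ is within $\varepsilon$ of a point of $\Sigma'$, and no point of $\Sigma'$ is used twice. Thus $\Sigma(K)\le\Sigma'(K^{(+\varepsilon)})$ for all compact $K\subset B(\mathbf 0,1/\varepsilon)$.

Now let $(\Lambda_k,\Gamma_k)\in E_c$ converge to $(\Lambda,\Gamma)$, and let $K$ be compact. For every small $\varepsilon>0$, taking $k$ large enough gives
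\[
\Lambda(K)\le\Lambda_k(K^{(+\varepsilon)})\le\Gamma_k(K^{(+(c+\varepsilon))})\le\Gamma(K^{(+(c+2\varepsilon))}).
\]
Letting $\varepsilon\to0$ we get $\Lambda(K)\le\Gamma(K^{(+c)})$. The same holds with $\Lambda$ and $\Gamma$ interchanged, so $\Lambda\sim_c\Gamma$ by Lemma \ref{lem:Hall}.
\end{proof}

\begin{lem}\label{lem:interior}
If some $E_n$ has non-empty interior, then $E_c=\X\times\X$ for some $c>0$.
\end{lem}

\begin{proof}
Let $U\times V\subset E_n$ with $U,V$ open and non-empty. Since all orbits are dense, the translates of $U$ cover $\X$, and by compactness finitely many of them suffice. The same is true of $V$. Hence there is $R>0$ such that for any $\Lambda,\Gamma\in\X$ we can find $\uu,\vv$ of norm at most $R$ with $\Lambda+\uu\in U$ and $\Gamma+\vv\in V$. Then $\Lambda\sim_R\Lambda+\uu\sim_n\Gamma+\vv\sim_R\Gamma$, so $c=n+2R$ works.
\end{proof}

\begin{lem}\label{lem:Mycielski}
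If $E_n$ has empty interior for every $n\in\N$, then $\bdX=\cont$.
\end{lem}

\begin{proof}
We choose non-empty open sets $U_w\subset\X$, indexed by the finite binary words and starting from $U_\varnothing=\X$, such that
\[
\overline{U_{w0}}\cup\overline{U_{w1}}\subset U_w,\qquad\text{and}\qquad(U_v\times U_w)\cap E_n=\varnothing\quad\text{for distinct }v,w\text{ of length }n.
\]
Given the sets for words of length $n-1$, first choose the sets for length $n$ subject only to the first requirement. Then treat the finitely many pairs $v\ne w$ of length $n$ in turn. As $E_n$ is closed with empty interior, $(U_v\times U_w)\smallsetminus E_n$ contains a product of two non-empty open sets, and we replace $U_v$ and $U_w$ by these. Shrinking sets does not spoil the earlier steps.

By compactness, for each $\omega\in\{0,1\}^\N$ some $\Lambda_\omega$ lies in $U_w$ for all prefixes $w$ of $\omega$. If $\omega\ne\eta$, then $(\Lambda_\omega,\Lambda_\eta)\notin E_n$ for all large $n$, so $\Lambda_\omega$ and $\Lambda_\eta$ are not BD-equivalent. Thus $\bdX\ge\cont$. Equality holds because a compact metric space has at most $\cont$ points.
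\end{proof}

\section{Delone sets that are close to their translates}\label{sec:translates}

\begin{prop}\label{prop:translates}
Let $\Lambda$ be a Delone set and let $c>0$. If $\Lambda\sim_c\Lambda+\vv$ for all $\vv\in\R^d$, then $\Lambda$ is uniformly spread.
\end{prop}

\begin{proof}
For any compact $A,B\subset\R^d$, the reflection $\vv\mapsto\xx-\vv$ maps $B\cap(\xx-A)$ onto $A\cap(\xx-B)$. Therefore
\begin{equation}\label{eq:swap}
\int_B\Lambda(A+\vv)\,d\vv=\sum_{\xx\in\Lambda}\vol\big(B\cap(\xx-A)\big)=\int_A\Lambda(B+\vv)\,d\vv.
\end{equation}
Since $\Lambda\sim_c\Lambda-\vv$, Lemma \ref{lem:Hall} gives $\Lambda(A)\le\Lambda(A^{(+c)}+\vv)$ and $\Lambda(B+\vv)\le\Lambda(B^{(+c)})$ for every $\vv$. Using \eqref{eq:swap} with $A^{(+c)}$ in place of $A$, we obtain
\begin{equation}\label{eq:key}
\Lambda(A)\,\vol(B)\le\int_B\Lambda(A^{(+c)}+\vv)\,d\vv=\int_{A^{(+c)}}\Lambda(B+\vv)\,d\vv\le\vol(A^{(+c)})\,\Lambda(B^{(+c)}).
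\end{equation}
Let $\delta$ be the supremum of $\Lambda(A)/\vol(A^{(+c)})$ over all non-empty compact sets $A$. It is positive because $\Lambda\ne\varnothing$, and it is finite by \eqref{eq:key} with $B$ a unit cube. The definition of $\delta$ and \eqref{eq:key} give, respectively,
\begin{equation}\label{eq:Lambda}
\Lambda(K)\le\delta\,\vol(K^{(+c)})\quad\text{and}\quad\delta\,\vol(K)\le\Lambda(K^{(+c)})\qquad\text{for all compact }K.
\end{equation}

Define $a>0$ by $(2a)^d=1/\delta$, and let $L=2a\Z^d$. The cubes $\yy+[-a,a]^d$ with $\yy\in L$ have volume $1/\delta$ and tile $\R^d$. Those centered in $K$ are contained in $K^{(+a)}$, and those centered in $K^{(+a)}$ cover $K$. Hence
\begin{equation}\label{eq:lattice}
L(K)\le\delta\,\vol(K^{(+a)})\quad\text{and}\quad\delta\,\vol(K)\le L(K^{(+a)})\qquad\text{for all compact }K.
\end{equation}
Combining \eqref{eq:Lambda} and \eqref{eq:lattice} yields $\Lambda(K)\le L(K^{(+(a+c))})$ and $L(K)\le\Lambda(K^{(+(a+c))})$. By Lemma \ref{lem:Hall}, $\Lambda\sim_{a+c}L$.
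\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that no member of $\X$ is uniformly spread. If some $E_n$ had an interior point, then by Lemma \ref{lem:interior} there would be a $c$ with $\Lambda\sim_c\Lambda+\vv$ for all $\Lambda\in\X$ and $\vv\in\R^d$, contradicting Proposition \ref{prop:translates}. So every $E_n$ has empty interior, and Lemma \ref{lem:Mycielski} gives (2).

Suppose instead that $\Lambda\sim_cL$ for some $\Lambda\in\X$ and some lattice $L$. Choose $R>0$ so that every point of $\R^d$ is within $R$ of $L$. Each translate of $L$ is then a translate by a vector of norm at most $R$, and so
\[
\Lambda+\vv\sim_cL+\vv\sim_RL\sim_c\Lambda\qquad\text{for all }\vv\in\R^d.
\]
The orbit of $\Lambda$ is dense and $E_{2c+R}$ is closed by Lemma \ref{lem:closed}. Hence $\Gamma\sim_{2c+R}\Lambda$ for every $\Gamma\in\X$, and (1) follows.
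\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meagre}]
The class of $\Lambda\in\X$ is the union of the closed sets $\{\Gamma\in\X\mid\Gamma\sim_n\Lambda\}$, $n\in\N$. If one of them contained a non-empty open set $U$, then $U\times U\subset E_{2n}$. But we have just seen that in case (2) the set $E_{2n}$ has empty interior.
\end{proof}

\end{document}
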